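\documentclass[twoside,11pt,reqno,a4paper]{amsart}

\usepackage{amsthm,amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title[Bounding Ext-groups of Weyl modules for $GL_2$]{A short proof of the uniform bound for Ext-groups of Weyl modules for $GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $\FF$ of that characteristic, and list the Weyl modules in a block of $GL_2(\FF)$ as $\Delta_1,\Delta_2,\dots$ by increasing highest weight. Erdmann, Hannabuss and Parker asked in \cite[Section 1.2]{EHP} whether $\dim\Ext^k(\Delta_m,\Delta_\ell)$ is bounded for fixed $k$. The main theorem of Baier, Lamzin and Miemietz \cite[Subsection 11.2]{BLM} says that it is:
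\begin{equation}\label{old}
\dim\Ext^k(\Delta_m,\Delta_\ell)\le (k+4)^3\left(32\log_p(k+1)+96\right)^k .
\end{equation}
This note gives a short proof of the stronger estimate
$$
\dim\Ext^k(\Delta_m,\Delta_\ell)\le 5^k
$$
for all $p,k,m,\ell$ (Theorem \ref{upperthm}). The same computation yields the duality formula of \cite{BLM} (Theorem \ref{duality}) and improves the lower bound given there to an exponential one (Theorem \ref{lowerthm}).

The proof in \cite{BLM} starts from the basis of the extension algebra constructed by Miemietz and Turner \cite{MT}, and passes through a case analysis of that basis, several recursions and estimates for a partition function. Two other descriptions of the dimensions are available. One is Parker's recursion \cite[Theorem 5.1]{AP}, which rests on the degeneration of a Lyndon--Hochschild--Serre spectral sequence. Lux, Ngo and Zhang \cite{LNZ} obtained an exponential bound for trivial $\Delta_m$ from the cohomology of a Borel subgroup, and used the recursion to extend it to general $\Delta_m$, at the cost of a factor that grows with $m$; see also \cite{BCNP}. The other is a generating function of Raicu and VandeBogert \cite[Theorem 1.6]{RV}, derived from stable sheaf cohomology and Koszul--Ringel duality. Theorem \ref{formula} below is a variant of their formula, and only its proof is claimed as new.

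We use none of these descriptions. Over the unipotent radical of a Borel subgroup, a Weyl module of dimension $n$ is a monomial quotient of $\FF[x_0,x_1,\dots]/(x_0^p,x_1^p,\dots)$. It has a filtration with one section for each non-zero $p$-adic digit of $n$, and each section is a tensor product of modules in one variable. So the only cohomology we have to compute is that of $\FF[x]/(x^p)$. What remains is to count certain partitions into at most $k$ powers of $p$, and a single injection does this.

Section \ref{setup} passes from $GL_2(\FF)$ to the truncated polynomial ring, and Section \ref{explicit} computes the Ext-groups there. Section \ref{secduality}, which is not needed for the bounds, deduces the duality. Section \ref{partitions} counts the partitions, and Section \ref{estimates} contains the lower and upper bounds.

\section{Algebraic setup}\label{setup}

Let $G=GL_2(\FF)$, and let $B=TU$ be the subgroup of upper triangular matrices, with diagonal torus $T$, unipotent radical $U$ and root $\alpha=(1,-1)$. The Weyl module of dominant weight $\lambda=(\lambda_1,\lambda_2)$ is $\Delta(\lambda)=(\ind_B^G(-\lambda))^*$. It is the $(\lambda_1-\lambda_2)$th divided power of the natural module, tensored with $\det^{\lambda_2}$. Extensions are taken among rational modules; for polynomial modules they agree with those over the Schur algebra \cite[Chapter II.A]{J}. We need two textbook facts, in which $M$ is finite-dimensional.
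\begin{enumerate}[$($i$)$]
\item For a $G$-module $M$ and dominant $\mu$, we have
$$
\Ext^k_G(M,\ind_B^G(-\mu))\cong\Ext^k_B(M,-\mu).
$$
This is Frobenius reciprocity together with $H^1(\mathbb{P}^1,\mathcal{O}(d))=0$ for $d\ge0$ \cite[I.4.5, II.4.5]{J}.
\item For a $B$-module $M$, we have $H^k(B,M)\cong H^k(U,M)^T$, and $H^*(U,M)$ is the cohomology of the Hochschild complex $M\otimes\FF[U]^{\otimes *}$ \cite[I.6.9, I.4.16]{J}.
\end{enumerate}

All our calculations take place over the following ring.

\begin{definition}
Let $A_j:=\FF[x_j]/(x_j^p)$ with $\deg x_j=p^j$, and let
$$
D:=\bigotimes_{j\ge0}A_j=\FF[x_0,x_1,\dots]/(x_0^p,x_1^p,\dots).
$$
Write $D_{\ge n}$ for the ideal spanned by the monomials of degree at least $n$. For a graded $D$-module $M$, let $\Ext^*_D(\FF,M)_d$ be the cohomology of the complex of homomorphisms raising degrees by $d$ from a graded free resolution of $\FF$ to $M$. Let $\Ext^*_D(\FF,M)$ be the direct sum of these spaces.
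\end{definition}

By uniqueness of $p$-adic expansions, $D$ has exactly one non-zero monomial in each non-negative degree.

\begin{proposition}\label{reduction}
Let $\lambda,\mu$ be dominant and $n=\dim\Delta(\lambda)$. If $\mu=\lambda-w\alpha$ for an integer $w\ge0$, then
$$
\Ext^k_G(\Delta(\mu),\Delta(\lambda))\cong\Ext^k_D(\FF,D/D_{\ge n})_{n-1-w}.
$$
For all other $\mu$, the left-hand side is zero.
\end{proposition}

\begin{proof}
Dualising and applying (i) and (ii), we identify the left-hand side with
$$
\Ext^k_B(\Delta(\lambda)^*,-\mu)\cong H^k(B,\Delta(\lambda)\otimes(-\mu))\cong H^k(U,\Delta(\lambda))_\mu .
$$

Write $\FF[U]=\FF[s]$, where the coordinate $s$ has weight $-\alpha$. The graded dual of $\FF[U]$ has a basis $e^{(a)}$ dual to the $s^a$, with $e^{(a)}e^{(b)}=\binom{a+b}{a}e^{(a+b)}$. By Lucas' theorem, $x_j\mapsto e^{(p^j)}$ identifies $D$ with this algebra. A $U$-module becomes a $D$-module if we write the action of $U$ as $\sum_a s^ae^{(a)}$.

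Let ${\bf v}_1,{\bf v}_2$ be the standard basis of the natural module. Then $U$ sends the lowest weight vector ${\bf v}_2^{(n-1)}$ of $\Delta(\lambda)$ to
$$
({\bf v}_2+s{\bf v}_1)^{(n-1)}=\sum_{a=0}^{n-1}s^a\,{\bf v}_1^{(a)}{\bf v}_2^{(n-1-a)}.
$$
Hence $\Delta(\lambda)\cong D/D_{\ge n}$, with weight $\lambda-w\alpha$ corresponding to degree $n-1-w$. Likewise, the $(\lambda-w\alpha)$-weight space of $\Delta(\lambda)\otimes\FF[U]^{\otimes k}$ is the space of linear maps $D^{\otimes k}\to D/D_{\ge n}$ of degree $n-1-w$, and only these weights, with $w\ge0$, occur. Under this identification, the Hochschild complex is the complex of homomorphisms from the bar resolution of $\FF$ over $D$ to $D/D_{\ge n}$.
\end{proof}

The same proof applies to $SL_2(\FF)$, so the dimensions are the same for both groups.

\section{An explicit formula for the dimension}\label{explicit}

We first treat a single variable.

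\begin{lemma}\label{onevar}
Let $A=\FF[x]/(x^p)$, graded by the exponent of $x$, and let $N=A/(x^c)$ with $1\le c\le p$.
\begin{enumerate}[$($i$)$]
\item If $c=p$, then $\Ext^*_A(\FF,N)=\Hom_A(\FF,N)$ is one-dimensional, of $x$-degree $p-1$.
\item If $c<p$, then every $\Ext^k_A(\FF,N)$ is one-dimensional. Its $x$-degree is $c-1-ap$ if $k=2a$, and $-1-ap$ if $k=2a+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the free resolution $\cdots\to A\xrightarrow{x^{p-1}}A\xrightarrow{x}A$ of $\FF$, the terms numbered $2a$ and $2a+1$ are generated in $x$-degrees $ap$ and $ap+1$. Applying $\Hom_A(-,N)$ gives
$$
N\xrightarrow{\ x\ }N\xrightarrow{x^{p-1}}N\xrightarrow{\ x\ }N\longrightarrow\cdots.
$$
If $c=p$, the only cohomology is $\FF x^{p-1}$ in the first term. If $c<p$, then $x^{p-1}N=0$. The cohomology is then alternately the kernel of $x$, spanned by $x^{c-1}$, and its cokernel, spanned by $1$.
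\end{proof}

The general answer is expressed through the digits of $n$.

\begin{definition}
For a positive integer $n=\sum_{i\ge0}c_ip^i$ with $0\le c_i<p$, let $\rho_i:=\sum_{j<i}c_jp^j$ be the remainder of $n$ modulo $p^i$.
\end{definition}

\begin{theorem}\label{formula}
Let $\lambda$ and $\mu=\lambda-w\alpha$ be dominant, with $w\ge0$, and let $n=\dim\Delta(\lambda)$. Then $\dim\Ext^k_G(\Delta(\mu),\Delta(\lambda))$ is the coefficient of $z^kt^w$ in
\begin{equation}\label{series}
\sum_{i:\ c_i\ne0}\left(t^{\rho_i}+zt^{\rho_{i+1}}\right)\prod_{j>i}\frac{1+zt^{p^j}}{1-z^2t^{p^j}} .
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{reduction}, we have to compute $\Ext^k_D(\FF,D/D_{\ge n})_{n-1-w}$. The submodules $N_i:=D_{\ge n-\rho_i}/D_{\ge n}$ form a finite filtration $0=N_0\subseteq N_1\subseteq\cdots$ of $D/D_{\ge n}$. The section $M_i:=N_{i+1}/N_i$ is zero if $c_i=0$, so suppose that $c_i\ne0$. A basis of $M_i$ consists of the products of $\xi_i:=\prod_{j>i}x_j^{c_j}$ with the monomials of degree less than $c_ip^i$, and all other monomials annihilate $\xi_i$ in $M_i$. Hence, up to the shift by $\xi_i$,
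\begin{equation}\label{tensor}
M_i\cong A_0\otimes\cdots\otimes A_{i-1}\otimes A_i/(x_i^{c_i})\otimes\FF\otimes\FF\otimes\cdots .
\end{equation}

The tensor product over $j$ of the resolutions in Lemma \ref{onevar} (that is, the union of their finite tensor products) is a free resolution of $\FF$ over $D$. A homomorphism of degree $n-1-w$ from it to $M_i$ kills all generators of degree greater than $w$. So only finitely many factors matter for each $w$, and the K\"unneth formula applies to \eqref{tensor}.

Record a class in $\Ext^k$ whose degree is $d$ less than the top degree of the module by $z^kt^d$. By Lemma \ref{onevar}, a factor $A_j/(x_j^c)$ contributes
$$
1\quad\mbox{if }c=p,\qquad\qquad \frac{1+zt^{cp^j}}{1-z^2t^{p^{j+1}}}\quad\mbox{if }1\le c<p.
$$
The top degree of $M_i$ is $n-1-\rho_i$, so
$$
\sum_{k,w}\dim\Ext^k_D(\FF,M_i)_{n-1-w}\,z^kt^w
=t^{\rho_i}\,\frac{1+zt^{c_ip^i}}{1-z^2t^{p^{i+1}}}\prod_{j>i}\frac{1+zt^{p^j}}{1-z^2t^{p^{j+1}}}.
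$$
Since $\rho_i+c_ip^i=\rho_{i+1}$, this is the $i$th summand of \eqref{series}.

It remains to see that the sections do not cancel one another. The resolution and the filtration are homogeneous in each variable $x_j$ separately, and hence so are the long exact sequences. By Lemma \ref{onevar}, a non-zero multihomogeneous class in $\Ext^*_D(\FF,M_i)$ has $x_j$-degree equal to $p-1$ for $j<i$, and $x_i$-degree less than $p-1$. Its multidegree therefore determines $i$. As $N_i$ is filtered by $M_0,\dots,M_{i-1}$, the source and target of the connecting map $\Ext^k_D(\FF,M_i)\to\Ext^{k+1}_D(\FF,N_i)$ have no multidegree in common. All connecting maps thus vanish, and the dimensions add up.
\end{proof}

\begin{remark}{\rm
For $n=1$, this computation over $D$ is the classical one of $H^*(U,\FF)$, see \cite[I.4.27]{J}. Filtering by cyclic monomial modules is the mapping cone method familiar from monomial ideals, used over truncated polynomial rings in \cite{GMP}. The series in \cite[Theorem 1.6]{RV} keeps $\mu$ fixed instead of $\lambda$. It is \eqref{series} with $n$ replaced by the $p$-adic integer $-\dim\Delta(\mu)$.}
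\end{remark}

\begin{example}{\rm
Let $p=3$, $n=77$ and $w=38$, so that $\rho_0,\dots,\rho_4$ are $0,2,5,23,77$. Only the terms $zt^{\rho_1}$ for $i=0$ and $t^{\rho_1}$ for $i=1$ contribute to $t^{38}$. Since $38-2=27+9$, its coefficient begins like $(z+1)(z+z^2)^2=z^2+3z^3+\cdots$. This agrees with the value $\dim\Ext^3_{SL_2}(\FF,\Delta(76))=3$ found in \cite[Section 5]{EHP}.}
\end{example}

\section{The duality formula}\label{secduality}

We rewrite the coefficient of $t^w$ in \eqref{series} in a form that makes its symmetry visible. Let $v_p$ denote the $p$-adic valuation.

\begin{definition}
Let $Q(u)\in\ZZ[z]$ be the coefficient of $t^u$ in the product $\prod_{j\ge0}(1+zt^{p^j})/(1-z^2t^{p^j})$. For integers $v,w\ge0$, where $w$ has $p$-adic digits $w_0,w_1,\dots$, set
$$
E(w,v):=\sum_{i<v,\ w_i\ne0}zQ(\lfloor w/p^{i+1}\rfloor)+
\begin{cases}Q(\lfloor w/p^{v+1}\rfloor)&\mbox{\rm if }w_v=0,\\ 0&\mbox{\rm otherwise.}\end{cases}
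$$
\end{definition}

\begin{lemma}\label{coefficient}
For $0\le w<n$, the coefficient of $t^w$ in \eqref{series} is $E(w,v)$ with $v=v_p(n-w)$.
\end{lemma}

\begin{proof}
The product over $j>i$ is a series in $t^{p^{i+1}}$. So for $\varepsilon\in\{0,1\}$, the term $z^\varepsilon t^{\rho_{i+\varepsilon}}$ contributes exactly when $c_i\ne0$ and $\rho_{i+\varepsilon}$ is the remainder of $w$ modulo $p^{i+1}$. It then contributes $z^\varepsilon Q(\lfloor w/p^{i+1}\rfloor)$. For $\varepsilon=0$, the condition says that $i=v$ and $w_i=0$. For $\varepsilon=1$, it says that $i<v$ and $w_i\ne0$.
\end{proof}

This gives the duality of \cite[Section 4]{BLM}.

\begin{theorem}\label{duality}
For $q\ge1$, $1\le m,\ell\le p^q$ and $k\ge0$, we have
$$
\dim\Ext^k(\Delta_m,\Delta_\ell)=\dim\Ext^k(\Delta_{p^q+1-\ell},\Delta_{p^q+1-m}).
$$
\end{theorem}

\begin{proof}
Both sides vanish if $m>\ell$, so let $m\le\ell$. By the description of the blocks (\cite[II.7.2]{J}, \cite[Section 1]{AP}), there are $\nu\ge0$ and $1\le b<p$, depending only on the block, such that $\dim\Delta_\ell=p^\nu((\ell-1)p+b_\ell)$. Here $b_\ell=b$ for odd $\ell$ and $b_\ell=p-b$ for even $\ell$. We apply Lemma \ref{coefficient} with $n=\dim\Delta_\ell$ and $2w=\dim\Delta_\ell-\dim\Delta_m$.

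If $\ell-m=2u$, then $w=p^{\nu+1}u$ and $v=\nu$, so $E(w,v)=Q(u)$. If $\ell-m=2u+1$, then $w=p^\nu(pu+b_\ell)$ and $n-w=p^{\nu+1}\sigma$ with $\sigma=(\ell+m-1)/2$, so
$$
E(w,v)=zQ(u)+E(u,v_p(\sigma)).
$$
The substitution in the theorem preserves $\ell-m$ and replaces $\sigma$ by $p^q-\sigma$. This has the same valuation as $\sigma$, because $0<\sigma<p^q$.
\end{proof}

\section{Investigation of a partition function}\label{partitions}

In \eqref{series}, the exponents $\rho_i$ and $\rho_{i+1}$ are smaller than every power $p^j$ in the accompanying product. We therefore count partitions that leave a small remainder, which lets us treat all $i$ at once.

\begin{definition}
For integers $w,r\ge0$, let $R_p(w,r)$ be the number of sequences $y_1\ge\cdots\ge y_r$ in $\{1,p,p^2,\dots\}$ such that $w-(y_1+\cdots+y_r)$ is non-negative and smaller than every $y_g$. In particular, $R_p(w,0)=1$.
\end{definition}

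\begin{lemma}\label{count}
We have $R_p(w,r)\le4^r$.
\end{lemma}

\begin{proof}
Let $r\ge1$. To such a sequence, attach the positive integers
$$
h_g:=\left\lfloor\frac{w-(y_1+\cdots+y_{g-1})}{y_g}\right\rfloor\qquad(1\le g\le r).
$$
For fixed $x\ge1$, the numbers $\lfloor x/p^j\rfloor$ decrease strictly with $j$ until they reach $0$. Hence $h_1,\dots,h_r$ determine $y_1,\dots,y_r$, one after the other. From $y_{g+1}\le y_g$ we get $h_{g+1}\ge h_g-1$, and the condition on the remainder gives $h_r=1$. Thus
$$
3\le h_1+2<h_2+4<\cdots<h_r+2r=2r+1,
$$
so the sequence is determined by a subset of $\{3,\dots,2r+1\}$.
\end{proof}

\begin{remark}{\rm
The injection is modelled on the classical coding of trees by lattice paths; see \cite{ElHP} for the relation between trees and partitions into powers. For partitions without a remainder, exponential bounds appear in \cite[Section 3]{LNZ} and \cite[Section 2]{BCNP}.}
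\end{remark}

\section{Estimates for the dimension}\label{estimates}

We keep the notation of \cite{BLM} for the quantities to be estimated.

\begin{definition}
For $k\ge0$ and $m\ge1$, set
$$
X_m(k):=\sup_{\ell\ge1}\dim\Ext^k(\Delta_m,\Delta_\ell)\quad\mbox{and}\quad X(k):=\sup_{m\ge1}X_m(k).
$$
\end{definition}

\subsection{Lower bound for the dimension}
Exponential growth was proved for $m=1$ in \cite{EHP} and left open for general $m$ in \cite[Subsection 11.1]{BLM}. As in \cite{EHP,LNZ}, we test on sums of distinct powers of $p$.

\begin{theorem}\label{lowerthm}
For all $k\ge0$ and $m\ge1$, we have $X_m(k)\ge2^{\lfloor k/3\rfloor}$.
\end{theorem}

\begin{proof}
Write $\Delta_m=\Delta(\mu)$ and $i=v_p(\dim\Delta_m)$. Put $d=\lfloor k/3\rfloor$, $r=k-d$ and
$$
w=p^{i+1}+p^{i+2}+\cdots+p^{i+r},\qquad\lambda=\mu+w\alpha.
$$
Then $n=\dim\Delta_m+2w$ has $c_i\ne0$ and $\rho_i=0$. In the $i$th summand of \eqref{series}, choose the term $(z+z^2)t^{p^j}$ from each factor with $i<j\le i+r$. This contributes $(z+z^2)^rt^w$. Since $r\ge 2d$, we obtain
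$$
\dim\Ext^k_G(\Delta(\mu),\Delta(\lambda))\ge\binom{r}{d}\ge\binom{2d}{d}\ge2^d.
$$
In particular, the group is non-zero, so $\Delta(\lambda)$ lies in the block of $\Delta_m$.
\end{proof}

\begin{remark}{\rm
The lower bound in \cite{BLM}, stated for $k\ge10$, is
$$
C_1k^{\log_{p+1}(k)/2-6}/\Gamma(\log_{p+1}(k)+1)
$$
with $C_1<1/2$. With $x=\log_3k$, it is at most $3^{x^2/2-6x}$. This is at most $1$ for $x\le12$, and at most $2^{x^2}\le2^{k/3-1}$ for $x>12$. So Theorem \ref{lowerthm} implies it.}
\end{remark}

\subsection{Upper bound for the dimension}
We come to the main result, which contains \eqref{old}.

\begin{theorem}\label{upperthm}
For every prime $p$ and all $k\ge0$, we have $X(k)\le5^k$.
\end{theorem}

\begin{proof}
By Proposition \ref{reduction} and Theorem \ref{formula}, we have to bound the coefficient of $z^kt^w$ in \eqref{series}, for fixed $n$ and $w$. Expand the series completely. Each resulting term has the form
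$$
z^\varepsilon t^{\rho_{i+\varepsilon}}\cdot z^{k_1}t^{y_1}\cdots z^{k_r}t^{y_r},
$$
where $c_i\ne0$, $\varepsilon\in\{0,1\}$, $r\ge0$, $k_g\in\{1,2\}$, and the $y_g$ are powers of $p$ greater than $p^i$. List the pairs $(y_g,k_g)$ in weakly decreasing lexicographic order. Then each choice of $i$, $\varepsilon$ and the list occurs at most once.

For a term equal to $z^kt^w$, the list alone determines
$$
\varepsilon=k-(k_1+\cdots+k_r)\quad\mbox{and}\quad\rho_{i+\varepsilon}=w-(y_1+\cdots+y_r).
$$
It also determines $i$, because both $\rho_i$ and $\rho_{i+1}$ increase strictly as $i$ runs through the indices with $c_i\ne0$. Moreover, $0\le\rho_{i+\varepsilon}<p^{i+1}\le y_g$ for all $g$, so $(y_1,\dots,y_r)$ is one of the sequences counted by $R_p(w,r)$. By Lemma \ref{count}, the coefficient is at most
$$
a_k:=\sum_{\varepsilon+k_1+\cdots+k_r=k}4^r,
$$
where the sum is over all $r\ge0$, $\varepsilon\in\{0,1\}$ and $k_1,\dots,k_r\in\{1,2\}$. We have $a_0=1$ and $a_1=5$. For $k\ge2$, removing $k_r$ shows that $a_k=4a_{k-1}+4a_{k-2}$. Since $4\cdot5+4<5^2$, induction gives $a_k\le5^k$.
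\end{proof}

\end{document}
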